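\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\gap}{\operatorname{gap}}

\begin{document}

\begin{center}
{\LARGE\bf Failure of the Poincar\'e inequality for\\[2mm]
$\Lambda$-Fleming-Viot processes with mutation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{13cm}\small
We consider the $\Lambda$-Fleming-Viot process with parent-independent
mutation and infinitely many alleles. Let $\psi$ be the branching mechanism
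attached to $\Lambda$, and suppose that
$\liminf_{q\to\infty}q^{-3/2}\psi(q)=0$. We prove that a Poincar\'e inequality
then holds only in the degenerate case where $\Lambda$ has an atom at $1$.
In particular it fails for every ${\rm Beta}(2-a,a)$ model with $a<3/2$,
although those with $a>1$ converge exponentially fast in $L^2$.
In the Bolthausen-Sznitman case more is true. The present allele frequencies
determine the time and size of every reproduction event in the last $\log2$
units of time, and so the semigroup does not contract at all before time $\log 2$.
\end{minipage}
\end{center}

\section{Introduction}

How quickly a population forgets its initial state is a basic question about
any model in genetics. For measure-valued models the usual quantitative answer
is a Poincar\'e inequality, whose best constant is called the (spectral) gap.
For the Fleming-Viot diffusion with parent-independent mutation the gap equals
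the mutation rate, whatever the type space \cite{St}. See \cite{FMW,RW,LP} for
later work in the reversible setting.

Much less is known when reproduction has jumps. The process is then in general
not reversible \cite{LLXZ}, its stationary distribution is rarely explicit,
and the eigenvalues on polynomials found in \cite{G} give no lower bound for the gap.
Handa \cite{H13,H14} studied a family with jump immigration which arises by
normalizing stable branching processes. In \cite{H14} he computed the gap of
the branching process, deduced algebraic convergence for the Fleming-Viot
process, and asked whether the latter has a positive gap. We take up this question for
the standard model of population genetics, in which mutations occur at a
constant rate and reproduction is governed by a general measure $\Lambda$.
Over a wide range of $\Lambda$ the answer is negative.

The family $\Lambda={\rm Beta}(2-a,a)$, $0<a<2$, shows what happens.
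Its branching mechanism $\psi(q)$ has order $q$ for $a<1$, order $q\log q$ for
$a=1$ (the Bolthausen-Sznitman case), and order $q^a$ for $a>1$.
Our main result, Theorem \ref{main}, says that for an arbitrary $\Lambda\neq0$
and a non-atomic law of mutant types,
\begin{equation}\label{cond}
\liminf_{q\to\infty}\frac{\psi(q)}{q^{3/2}}=0
\end{equation}
implies that
\[
\gap>0\quad\Longleftrightarrow\quad\Lambda(\{1\})>0 .
\]
No regularity of $\Lambda$ is assumed. Condition (\ref{cond}) holds whenever
$\int u^{-1/2}\Lambda(du)<\infty$, and so for all $a<3/2$. For $1<a<3/2$ the
process converges exponentially fast in $L^2$ and nevertheless has gap zero,
so it is hypocoercive in the sense of \cite{V}. It also follows that the gap
of the model with $d$ equally likely alleles tends to $0$ as $d\to\infty$.
For $a=1$ we find a stronger obstruction (Theorem \ref{BS}): the last $\log 2$
units of the reproductive history can be read off from the current frequencies.

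The mechanism is easiest to describe for $1<a<2$. A reproduction event
multiplies all frequencies but one by the same factor. The Dirichlet form sees only
these events, so it hardly notices a scale-invariant function of the rare alleles.
Such functions still carry information. A large event leaves a shortage among
the alleles of frequency about $1/q$, and mutation repairs it in time $q^{1-a}$.
There are about $q^{2-a}$ such alleles, so the repair is nearly deterministic.
The indicator of a shortage, suitably smoothed, has a ratio of energy to variance of order
$q^{a-1}/q^{2-a}=q^{2a-3}$. Our proof of this uses only the stationarity equation,
and no formula for the stationary distribution is needed.

Several ingredients have earlier sources. The first order growth of the number
of alleles was found in \cite{BG,BBL}. Fluctuations caused by large mergers were
studied in \cite{K,KSW,Sch}. The passage from normalized to unnormalized jumps
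in Section 3 was suggested by the identity between Dirichlet forms in \cite{H14}.
The Ornstein-Uhlenbeck approximation behind Section 5 appears, as a limit in
law, in \cite{M,MV}.

Section 2 introduces the processes and records two positive results.
In Section 3 we show that a Poincar\'e inequality would imply a second
inequality, in which the common factor has been removed from the jumps.
The main theorem is proved in Section 4, and Section 5 treats the
Bolthausen-Sznitman model.

\section{The $\Lambda$-Fleming-Viot processes with mutation}

Let $E$ be a compact metric space and $\mathcal M_1(E)$ the set of Borel
probability measures on $E$. Fix a non-atomic $\pi\in\mathcal M_1(E)$, a constant $\theta>0$,
a finite non-null measure $\Lambda$ on $(0,1]$, and a finite measure
$\Lambda_0$ on $(0,1)$, which may be null. (An atom of $\Lambda$ at $0$ would
violate (\ref{cond}).) Put
\[
\nu(du)=u^{-2}\Lambda(du),\quad \nu_0(du)=u^{-1}\Lambda_0(du),\quad
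\omega_\mu(du,dr)=\nu(du)\mu(dr)+\nu_0(du)\pi(dr),
\]
and $\mu^{u,r}=(1-u)\mu+u\delta_r$. The generator is
\begin{equation}\label{gen}
\cA\Phi(\mu)=\theta\,\partial\Phi(\mu)
+\int\omega_\mu(du,dr)\,[\Phi(\mu^{u,r})-\Phi(\mu)],
\end{equation}
where $\partial\Phi(\mu)=\frac{d}{dt}\Phi((1-t)\mu+t\pi)|_{t=0}$ and the
integral in $r$ is taken first. It acts on the space $\cF$ of polynomials
$\Phi_f(\mu)=\langle\mu^{\otimes n},f\rangle$, $f\in C(E^n)$, $n\ge1$.
The standard model is the case $\Lambda_0=0$. We allow jump immigration
$\Lambda_0$ in order to make a comparison with \cite{H14}.

We use the following well-known facts; see \cite{DK,BBMST}, and \cite{F,H13}
for immigration. The closure of $\cA$ generates a Feller semigroup $S(t)$ which
leaves $\cF$ invariant. A sample from the population at time $t$ is obtained by following
lineages backwards. Among $n$ lineages, any given $i\ge2$ merge at rate
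$\int u^i(1-u)^{n-i}\nu(du)$, and any given $i\ge1$ are killed together at rate
$\int u^i(1-u)^{n-i}\nu_0(du)$. In addition each lineage is killed at rate $\theta$.
The killed groups receive independent types with law $\pi$, and the survivors
receive independent types drawn from the initial state. Every lineage is
eventually killed, so there is a unique stationary distribution $\Pi$. Under $\Pi$, given
the ranked masses of the atoms of $\mu$, their locations are independent with law $\pi$.

Write $\EE$ and $\var$ for expectation and variance under $\Pi$.
For $\Phi\in\cF$, stationarity shows that $-\EE[\Phi\,\cA\Phi]$ equals
\[
\cE(\Phi):=\frac12\,\EE\int\omega_\mu(du,dr)\,[\Phi(\mu^{u,r})-\Phi(\mu)]^2 .
\]
As in \cite{H14} we set
\[
\gap=\inf\{\cE(\Phi):\Phi\in\cF,\ \var(\Phi)=1\}.
\]
Let $\rho(t)$ be the norm of $S(t)$ on the functions in $L^2(\Pi)$ with mean zero.
Since $\cF$ is a core in $L^2(\Pi)$, the gap is the largest $\kappa$ such that
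$\rho(t)\le e^{-\kappa t}$ for all $t\geq0$; see \cite[Theorem 2.3]{L}.
Finally, with $\bar\theta=\theta+\Lambda_0((0,1))$, define
\[
\psi(q)=\bar\theta q+\int(e^{-qu}-1+qu)\,\nu(du),\qquad L(q)=\psi(q)/q .
\]
The function $L$ increases from $\bar\theta$ to $\bar\theta+\int u\,\nu(du)$,
and $L(bq)\le bL(q)$ for $b\ge1$.

Our test functions will not be continuous, so we first enlarge $\cF$. Let
$\|\Phi\|$ be the supremum of $|\partial_t^i\Phi((1-t)\mu+t\mu')|$ over
$\mu,\mu'\in\mathcal M_1(E)$, $t\in[0,1]$ and $i\in\{0,1,2\}$.
Let $\cS$ be the closure, in this norm, of the functions $\Phi_f$ with $f$ bounded and Borel.
The product is continuous on $\cS$, and $\cS$ is stable under composition with
$C^2$ functions. Call $\Phi$ \emph{admissible} if it is the pointwise limit of a sequence
in $\cS$ which is uniformly bounded together with its first derivatives along segments.
By mollification, a locally Lipschitz function of finitely many admissible
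functions is admissible.

\begin{lm}\label{ext}
(i) $\EE[\cA\Phi]=0$ for all $\Phi\in\cS$.\\
(ii) $\gap\cdot\var(\Phi)\le\cE(\Phi)$ for all admissible $\Phi$.
\end{lm}

\begin{proof}
We have $\|\Phi_f\|\le4n^2\sup|f|$. If $f$ converges boundedly and pointwise,
then so do $\Phi_f$ and its derivatives along segments. By Taylor's formula,
$\int\mu(dr)[\Phi(\mu^{u,r})-\Phi(\mu)]$ is at most $u^2\|\Phi\|$ in absolute
value, and $|\Phi(\mu^{u,r})-\Phi(\mu)|\le u\|\Phi\|$. Dominated convergence
and the monotone class theorem therefore extend both assertions from
continuous to bounded Borel $f$, and they extend to $\cS$ by continuity.
Along a sequence defining an admissible function, the squared jumps are
dominated by a fixed multiple of $u^2$. This gives (ii).
\end{proof}

The next lemma contains two elementary positive results. The second is Doeblin's argument.

\begin{lm}\label{pos}
(i) If $\Lambda_0=0$, then
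$\gap\ge\theta\Lambda(\{1\})/(\Lambda((0,1])+2\theta)$.\\
(ii) If $\int_1^\infty dq/\psi(q)<\infty$, then $\rho(t)$ tends to $0$ exponentially fast.
\end{lm}

\begin{proof}
(i) Let $\EE\Phi=0$. Give $(\mu,r)$ the law $\Pi(d\mu)\mu(dr)$, and let $g(r)$ be
the conditional mean of $\Phi(\mu)$ given $r$. Two lineages merge before either
is killed with probability $b=\Lambda((0,1])/(\Lambda((0,1])+2\theta)$. Hence
$\EE\langle\mu,g\rangle^2=b\langle\pi,g^2\rangle$. Schwarz's inequality applied to
$\langle\pi,g^2\rangle=\EE[\Phi(\mu)\langle\mu,g\rangle]$ gives
$\langle\pi,g^2\rangle\le b\var(\Phi)$. Thus
\[
2\cE(\Phi)\ge\Lambda(\{1\})\,\EE\!\int\!\mu(dr)[\Phi(\mu)-\Phi(\delta_r)]^2
\ge\Lambda(\{1\})(1-b)\var(\Phi).
\]
(ii) Under the integral condition the $\Lambda$-coalescent has finitely many blocks
at every positive time \cite{Sch00,BLG}. So with positive probability all lineages of
the population are killed by time $2$. Therefore
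$S(2)=(1-\epsilon)R_0+\epsilon R_1$, where $0<\epsilon<1$, $R_0$ and $R_1$ are Markov kernels,
and $R_0$ does not depend on the starting point. If $\EE\Phi=0$, then
$\var(S(2)\Phi)\le\epsilon^2\,\EE[R_1(\Phi^2)]\le\epsilon\,\EE[\Phi^2]$.
Hence $\rho(2)<1$, and $\rho$ is submultiplicative.
\end{proof}

\section{A reduced Dirichlet form}

From now on $\Lambda(\{1\})=0$, unless the contrary is stated. The letters $C$ and $c$ denote
positive constants which, unless otherwise indicated, depend only on $\theta$, $\Lambda$ and $\Lambda_0$.
Write $w_r=\mu(\{r\})$, and let $x=1-\sum_rw_r$ be the mass of the non-atomic part of $\mu$.
The mean number of alleles in a sample of Poisson size with mean $q$ is
\[
K(q)=K_\mu(q)=qx+\sum_r(1-e^{-qw_r})=\sum_{i\ge1}\frac{(-1)^{i-1}q^i}{i!}\,m_i(\mu),
\]
where $m_i(\mu)$ is the $\mu^{\otimes i}$-measure of the diagonal of $E^i$.
Since $\|m_i\|\le4i^2$, we have $K(q)\in\cS$. The same series shows that
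$\mu\mapsto K_\mu(Z(\mu))$ belongs to $\cS$ if $Z$ does, and is admissible if $Z$ is.
As a function of $q$, $K$ is increasing and concave, with
\begin{equation}\label{Kb}
K'(q)=\int\mu(dr)e^{-qw_r},\quad qK'\le K,\quad q^2|K''|\le2K,\quad 1-e^{-q}\le K\le q .
\end{equation}
Mutation and jumps act on $K$ by
\begin{equation}\label{key}
\partial K(q)=q-qK'(q),\qquad K_{\mu^{u,r}}\Big(\frac q{1-u}\Big)=K_\mu(q)+h_q,
\end{equation}
where
\[
h_q=h_q(\mu,u,r)=e^{-qw_r}\big(1-e^{-qu/(1-u)}\big).
\]
Use $(1-e^{-y})^2\le2(e^{-y}-1+y)$, $K'(2q)\le K(q)/q$ and $u/(1-u)\le2u$ for
$u\le1/2$, and use $h_q\le1$ for $u>1/2$. This gives
\begin{equation}\label{hb}
\int h_q^2\,d\omega_\mu\le C\,(L(q)K(q)+q+1).
\end{equation}
Put $I(q)=\theta q+\int(1-e^{-qu})\nu_0(du)$, so that $\theta q\le I(q)\le\bar\theta q$,
and let $\Delta=K_{\mu^{u,r}}(q)-K_\mu(q)$.

\begin{lm}\label{genK}
For $q\ge1$ we have $\cA K(q)\le\bar\theta q$ and
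\[
|\cA K(q)-I(q)+\psi(q)K'(q)|\le CK(q),\qquad
\int\Delta^2\,d\omega_\mu\le C\,(K(q)^2+L(q)K(q)+q).
\]
\end{lm}

\begin{proof}
Write $q_u=(1-u)q$. By (\ref{key}),
$\Delta=K(q_u)-K(q)+e^{-q_uw_r}(1-e^{-qu})$. Since $w_r=0$ for $\pi$-almost every $r$,
\begin{align*}
\cA K(q)={}&I(q)-\theta qK'(q)+\int\nu_0(du)[K(q_u)-K(q)]\\
&+\int\nu(du)\,[K(q_u)-K(q)+K'(q_u)(1-e^{-qu})].
\end{align*}
The last integrand is nonpositive, because $1-e^{-quw}\ge w(1-e^{-qu})$ for
$0\le w\le1$ and $qu\ge1-e^{-qu}$. Thus $\cA K(q)\le I(q)$. Next,
$\cA K(q)-I(q)+\psi(q)K'(q)$ equals
\[
\int(\nu+\nu_0)(du)[K(q_u)-K(q)+quK'(q)]+\int\nu(du)[K'(q_u)-K'(q)](1-e^{-qu}).
\]
For $u\le1/2$ both integrands are $O(u^2K(q))$ by the bound on $K''$ in (\ref{Kb}).
For $u>1/2$ both are at most $K(q)$ in absolute value. This proves the second assertion.

For the third, concavity gives $0\le K(q)-K(q_u)\le uK(q)$. For $u\le1/2$, the square of
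$e^{-q_uw_r}(1-e^{-qu})$ has $\omega_\mu$-integral at most
$2\psi(q)K'(q)+\bar\theta q\le2L(q)K(q)+\bar\theta q$. The range $u>1/2$ contributes at most $C$.
\end{proof}

For the rest of this section we assume (\ref{cond}) and $\int u\,\nu(du)=\infty$. Equivalently,
\begin{equation}\label{H}
\liminf_{q\to\infty}L(q)^2/q=0,\qquad \lim_{q\to\infty}L(q)=\infty .
\end{equation}
To do without regular variation, we work at the scales
\[
\cQ=\Big\{q>0:\ \frac{L(q)^2}q\le1\ \text{ and }\ \frac{L(q)^2}{q}\le\frac{L(y)^2}{y}\ \text{ for }0<y\le q\Big\}.
\]
The function $L(y)^2/y$ is positive and continuous, and it tends to $\infty$ at $0$.
So $\cQ$ is unbounded, and $L(q)^2/q\to0$ as $q\to\infty$ in $\cQ$. Define
\[
k(q)=\int_0^q\frac{I(y)}{\psi(y)}\,dy,\qquad D(q)=K(q)-k(q).
\]

\begin{lm}\label{LLN}
Let $q\in\cQ$ and $Q=q/L(q)$. Then $k(q)\ge\theta Q$, and for $0<y\le q$
\[
k(y)\le2\bar\theta Q\sqrt{y/q},\qquad \EE[D(y)^2]\le C\,Q^2/L(q).
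\]
\end{lm}

\begin{proof}
By the definition of $\cQ$,
\begin{equation}\label{rec}
Q\ge\sqrt q,\qquad 1/L(q)\le1/L(y)\le Q(qy)^{-1/2}\quad(y\le q).
\end{equation}
Since $\theta/L\le k'\le\bar\theta/L$, the bounds on $k$ follow.

Let $a(y)=\EE K(y)$ and $b(y)=\EE[D(y)^2]$. Apply Lemma \ref{ext}(i) to $K(y)$ and to $D(y)^2$.
Use $\cA(D^2)=2D\,\cA K+\int\Delta^2d\omega_\mu$, Lemma \ref{genK} and $I-\psi K'=-\psi D'$.
For $y\ge1$ we obtain
\[
\psi a'\le\bar\theta y+Ca,\qquad \psi b'\le C\,(b+k^2+La+y).
\]
By (\ref{H}) there is $y_0\ge1$, independent of $q$, such that $C/\psi(y)\le1/(4y)$ for $y\ge y_0$.
On $(0,y_0]$ both $a$ and $b$ are bounded by a constant. On $[y_0,q]$, (\ref{rec}) gives
$(y^{-1/4}a)'\le\bar\theta Qq^{-1/2}y^{-3/4}$, and hence $a(y)\le CQ\sqrt{y/q}$. Consequently
\[
(y^{-1/4}b)'\le Cy^{-1/4}\Big(\frac{k^2}{yL}+\frac ay+\frac1L\Big)
\le Cq^{-1/2}y^{-3/4}\Big(\frac{Q^3}q+Q\Big).
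\]
Integration yields $b(y)\le C(q^{1/4}+Q^3/q+Q)\le CQ^3/q=CQ^2/L(q)$.
\end{proof}

A jump changes $K(q)$ through the factor $1-u$ and through the term $h_q$.
The next result says that the first effect is of no help in a Poincar\'e inequality.
The reason is that the factor can be measured on alleles much rarer than $1/q$, and then undone.

\begin{thm}\label{red}
Assume (\ref{H}). For every $q>0$ and every bounded Lipschitz function $f$,
\begin{equation}\label{redP}
\gap\cdot\var f(K(q))\le\frac12\,\EE\int\big[f(K(q)+h_q)-f(K(q))\big]^2d\omega_\mu .
\end{equation}
\end{thm}

\begin{proof}
Fix $B\ge2$. In this proof $C$ may also depend on $B$, $q$ and $f$, and
$p$ tends to infinity in $\cQ$. Define
\[
Z_p(\mu)=\frac1{z_p}\int_0^B\Big(1-\frac{K_\mu(py)}{k(p)}\Big)_+dy,\qquad
z_p=\int_0^1\Big(1-\frac{k(py)}{k(p)}\Big)dy .
\]
By Lemma \ref{LLN}, $k(py)/k(p)\le(2\bar\theta/\theta)\sqrt y$ for $y\le1$. So
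$z_p\ge c$ and $0\le Z_p\le C$. Riemann sums show that $Z_p$ is admissible.
For $y\ge1$ the integrand in $Z_p$ is at most $|D(p)|/k(p)$. Hence Lemma \ref{LLN} gives
\begin{equation}\label{Z1}
\EE[(Z_p-1)^2]\le C/L(p)\to0 .
\end{equation}

By (\ref{key}) and a change of variable,
\[
(1-u)Z_p(\mu^{u,r})=\frac1{z_p}\int_0^{B(1-u)}\Big(1-\frac{K_\mu(py)+h_{py}}{k(p)}\Big)_+dy .
\]
Put $e_p=|(1-u)Z_p(\mu^{u,r})-Z_p(\mu)|$. If $u\le1-1/B$, then $B(1-u)\ge1$, and so
\[
e_p\le\frac C{k(p)}\Big(u|D(p)|+\int_0^Bh_{py}\,dy\Big).
\]
For $y\le B$ we have $L(py)K(py)\le B^2L(p)K(p)$, whose mean is at most $Cp$ by Lemma \ref{LLN}.
That lemma and (\ref{hb}) therefore imply
\begin{equation}\label{Z2}
\EE\int_{\{u\le1-1/B\}}e_p^2\,d\omega_\mu\le C\Big(\frac1{L(p)}+\frac{L(p)^2}p\Big)\to0 .
\end{equation}

Now apply Lemma \ref{ext}(ii) to $F_p(\mu)=f\big(K_\mu(qZ_p(\mu))\big)$.
By (\ref{Z1}), $\var F_p\to\var f(K(q))$. Put $b=qZ_p(\mu)$ and $b'=q(1-u)Z_p(\mu^{u,r})$.
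Then (\ref{key}) gives $F_p(\mu^{u,r})=f(K_\mu(b')+h_{b'})$.
For $u\le1-1/B$ the map $b\mapsto K_\mu(b)+h_b$ is Lipschitz with constant $B+2$, so that
\[
|F_p(\mu^{u,r})-F_p(\mu)|\le|f(K_\mu(b)+h_b)-f(K_\mu(b))|+Ce_p .
\]
The first term on the right is at most $Cu$ and is continuous in $b$, and $b\to q$ in probability.
By dominated convergence and (\ref{Z2}), the upper limit of the contribution of $\{u\le1-1/B\}$
to $\cE(F_p)$ is at most the right side of (\ref{redP}). The other values of $u$ contribute at most
$2\sup|f|^2\,(\nu+\nu_0)((1-1/B,1))$. This tends to $0$ as $B\to\infty$.
\end{proof}

\section{Vanishing of the gap}

\begin{thm}\label{main}
Let $\pi$ be non-atomic and $\theta>0$, and assume (\ref{cond}).\\
(i) If $\Lambda_0=0$, then $\gap>0$ if and only if $\Lambda(\{1\})>0$.\\
(ii) If $\Lambda(\{1\})=0$ and $\int u\,\nu(du)=\infty$, then $\gap=0$ for every $\Lambda_0$.\\
(iii) If $\Lambda(\{1\})=0$, $\Lambda_0=0$ and $\nu$ is finite, then $\rho(t)=1$ for all $t$.
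\end{thm}

By Lemma \ref{pos}(i), it is enough to prove (ii), (iii), and the vanishing of the gap
in the one case of (i) which they do not cover.

\begin{proof}[Proof of (ii)]
Let $q\to\infty$ in $\cQ$, and write $K=K(q)$, $L=L(q)$ and $Q=q/L$.
Choose $u_0\in(0,1)$ with $\nu([u_0,1))>0$, and put
\[
\beta=\theta u_0/4,\qquad \ell=k(q)-2\beta Q .
\]
Lemma \ref{LLN} and Chebyshev's inequality give
\begin{equation}\label{up}
\Pi(K<\ell+\beta Q)\le C/L .
\end{equation}
We claim that also
\begin{equation}\label{low}
\Pi(K<\ell)\ge c/L .
\end{equation}

Since $k'\ge\theta/L$ on $(0,q]$, we have $k((1-u_0)q)\le\ell-2\beta Q$.
By Lemma \ref{LLN}, the probability of
\[
G=\{K\ge\ell,\ \ K((1-u_0)q)+1\le\ell-\beta Q\}
\]
therefore tends to $1$. On $G$ we have $K+\Delta\le\ell-\beta Q$ whenever $u\ge u_0$.
The function $g(z)=(\ell-z)_+^3$ is convex, decreasing and $C^2$, and
\[
\cA\,g(K)=g'(K)\,\cA K+\int[g(K+\Delta)-g(K)-g'(K)\Delta]\,d\omega_\mu .
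\]
By Lemma \ref{genK}, the first term is at least $-3\bar\theta q\,k(q)^2\,\mathbf 1_{\{K<\ell\}}$.
The integral is nonnegative, and on $G$ it is at least $\nu([u_0,1))(\beta Q)^3$.
Taking expectations, we get $qQ^2\,\Pi(K<\ell)\ge cQ^3$ for large $q$. This is (\ref{low}).

Let $f$ equal $1$ on $(-\infty,\ell]$, vanish on $[\ell+\beta Q,\infty)$, and be linear in between.
By (\ref{up}) and (\ref{low}),
\[
\var f(K)\ge\Pi(K\le\ell)\,\Pi(K\ge\ell+\beta Q)\ge c/L .
\]
Since $h_q\ge0$, the difference $f(K+h_q)-f(K)$ vanishes unless $K<\ell+\beta Q$, and then $LK\le Cq$.
By (\ref{hb}) and (\ref{up}), the right side of (\ref{redP}) is at most $Cq\,Q^{-2}/L$.
Theorem \ref{red} now yields
\[
\gap\le Cq/Q^2=C\,L(q)^2/q\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (iii)]
The process jumps at the finite rate $\nu((0,1))$, and between jumps it follows the flow
$\mu\mapsto e^{-\theta t}\mu+(1-e^{-\theta t})\pi$. The number of atoms never decreases.
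If it is finite, it increases with positive probability. By stationarity it is infinite $\Pi$-almost surely.

Since $\pi$ is non-atomic, there are Borel maps $\sigma:E\to\{-1,1\}$ and $o:E\to[0,1]$
which are independent and uniformly distributed under $\pi$. Rank the atoms by decreasing mass,
breaking ties by $o$. Let $\Phi_M$ be the sum of $\sigma$ over the first $M$ atoms.
Then $\EE\Phi_M=0$ and $\var\Phi_M=M$.

The flow preserves the ranking, and a jump preserves the relative order of all atoms but one.
So the increment of $\Phi_M$ over $[0,t]$ is at most twice the number of jumps in absolute value.
Its second moment is therefore bounded by a constant $C_t$ independent of $M$. Hence
$\rho(t)M\ge\EE[\Phi_M\,S(t)\Phi_M]\ge M-C_t/2$. Let $M\to\infty$.
\end{proof}

\begin{proof}[End of the proof of (i)]
It remains to treat the case
\[
\Lambda_0=0,\qquad\Lambda(\{1\})=0,\qquad\int u\,\nu(du)<\infty,\qquad\nu((0,1))=\infty .
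\]
Here the non-atomic mass $x$ serves as the unit of scale. Suppose that $\gap>0$.

\smallskip\noindent{\it Step 1: the test functions.}
As $p\to\infty$, $K(p)/p\to x$, and the first derivatives of $K(p)/p$ along segments
are bounded by $1$. So $x$ is admissible. Moreover
$\partial(K(p)/p)=1-K'(p)\to1-x=\partial x$ boundedly. Since $\int u\,\nu(du)<\infty$,
dominated convergence extends the identity $\EE[\cA\Phi]=0$ to $\Phi=g(x)$ with $g\in C^2$.
If $g$ vanishes near $0$, it extends in the same way to $\Phi=g(x)f(K(q/x))$ with $f\in C^2$.
A jump replaces $x$ by $(1-u)x$.

The choice $g(x)=\epsilon(1-e^{-x/\epsilon})$ with $\epsilon\to0$ shows that $\Pi(x=0)=0$.
Also, $x$ is not almost surely equal to a constant $x_0>0$, since $g(x)=(x-x_0)^2$
would then have $\EE[\cA g]=x_0^2\Lambda((0,1))>0$. Put
\[
H(q)=K(q/x)-q=\sum_r\big(1-e^{-qw_r/x}\big),\qquad J(q)=\int\big(1-e^{-qu/(1-u)}\big)\nu(du).
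\]
Both functions are increasing and concave in $q$ and vanish at $0$, and $J(q)\to\infty$.
By (\ref{key}), $\partial H(q)=-qH'(q)/x$, and a jump increases $H(q)$ by $h=h_{q/x}\in[0,1]$. Further,
\begin{equation}\label{hJ}
\int h\,d\omega_\mu=K'(q/x)\,J(q/x)\le J(q)/x .
\end{equation}
Let $m(q)$ be the smallest median of $H(q)$. For $q\le q'$ we have
$H(q)\le H(q')\le(q'/q)H(q)$, and the same inequalities hold for $m$.
So $m$ is nondecreasing and locally Lipschitz.

\smallskip\noindent{\it Step 2: $V_q:=(H(q)-m(q))/J(q)$ tends to $0$ in probability.}
For small $\epsilon>0$ let $\chi(x)=\min\{1,(\log(x/\epsilon^2))_+/\log(1/\epsilon)\}$, and put
$\Phi=\chi(x)\min\{1,(\pm V_q)_+\}$. This function is admissible. It vanishes with probability at least $1/2$,
so $\EE[\Phi^2]\le2\var(\Phi)$. By (\ref{hJ}),
\[
\cE(\Phi)\le\int\min\Big\{1,\frac{\log(1-u)}{\log\epsilon}\Big\}^2\nu(du)+\frac1{\epsilon^2J(q)} .
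\]
The right side tends to $0$ if we let first $q\to\infty$ and then $\epsilon\to0$.
Since $\chi=1$ on $[\epsilon,1]$ and $\Pi(x<\epsilon)\to0$, the claim follows from Lemma \ref{ext}(ii).

\smallskip\noindent{\it Step 3: the contradiction.}
Let $g\ge0$ be $C^2$ and vanish near $0$, with $\EE g(x)>0$, and let $f=\arctan$.
For $p\le q\le2p$ put $U_q=(H(q)-m(q))/J(p)$. By Step 2, $U_q\to0$ in probability as $p\to\infty$,
uniformly in $q$. All terms $o(1)$ below are uniform in $q$ as well. We have
\begin{align*}
\cA\,[g(x)f(U_q)]={}&\theta(1-x)g'(x)f(U_q)
+\int[g((1-u)x)-g(x)]\,f\Big(U_q+\frac h{J(p)}\Big)d\omega_\mu\\
&-\theta\,\frac{g(x)}xf'(U_q)\frac{qH'(q)}{J(p)}
+g(x)\int\Big[f\Big(U_q+\frac h{J(p)}\Big)-f(U_q)\Big]d\omega_\mu .
\end{align*}
The first two terms have mean $o(1)$. Expand $f$ in the last term, and use (\ref{hJ}), $h^2\le h$
and the bounded convergence $K'(q/x)\to x$. We get
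\[
\theta\,\EE\Big[\frac{g(x)}xf'(U_q)\frac{qH'(q)}{J(p)}\Big]
=\EE\Big[g(x)\,\frac{xJ(q/x)}{J(p)}\Big]+o(1).
\]
Substitute $H'(q)/J(p)=\partial_qU_q+m'(q)/J(p)$ and integrate over $[p,2p]$ with respect to $dq/q$.
The term containing $\partial_qU_q$ gives
$\theta\,\EE[x^{-1}g(x)(f(U_{2p})-f(U_p))]=o(1)$. Since $m'\ge0$, it follows that
\begin{equation}\label{two}
\theta\,\frac{m(2p)-m(p)}{J(p)}=\frac{\EE[x^{-1}g(x)\cdot xG_p(x)]}{\EE[x^{-1}g(x)]}+o(1),
\qquad G_p(x)=\int_p^{2p}\frac{xJ(q/x)}{J(p)}\frac{dq}q .
\end{equation}
Here concavity of $J$ shows that $G_p$ is nondecreasing and that $x\log2\le G_p(x)\le2$.

The left side of (\ref{two}) does not depend on $g$. By Step 1 there are $0<x_1<x_2<1$
such that $g$ can be supported either in $(0,x_1]$ or in $[x_2,1]$. These two choices give
$x_2G_p(x_1)\le x_1G_p(x_1)+o(1)$. This is impossible, because $G_p(x_1)\ge x_1\log2$.
\end{proof}

The definition of the gap makes sense for any $\pi\in\mathcal M_1(E)$.
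If $\pi$ is uniform on $d$ points, it is the gap of the $\Lambda$-Wright-Fisher process with $d$
equally likely alleles. Denote this number by $\gap_d$.

\begin{cor}
If (\ref{cond}) holds, $\Lambda(\{1\})=0$ and $\Lambda_0=0$, then $\gap_d\to0$ as $d\to\infty$.
\end{cor}

\begin{proof}
Take $E=[0,1]$ and let $\pi_d$ be uniform on $\{1/d,\dots,d/d\}$, so that $\pi_d$ converges weakly to Lebesgue measure.
Fix $\Phi\in\cF$. By the description of samples in Section 2, $\var(\Phi)$ and $\EE[\Phi\,\cA\Phi]$
are polynomials in finitely many integrals of continuous functions against powers of $\pi$,
with coefficients independent of $\pi$. They are thus weakly continuous in $\pi$.
So the gap is upper semicontinuous in $\pi$, and Theorem \ref{main} applies to the limit.
\end{proof}

\noindent{\it Remarks.}
(i) For $\Lambda={\rm Beta}(2-a,a)$ with $1<a<3/2$, Lemma \ref{pos}(ii) gives
$\rho(t)\le Ce^{-ct}$ for some $C,c>0$. By Theorem \ref{main}, no such bound holds with $C=1$.

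\noindent(ii) The operator $\cA_\alpha$ of \cite{H14} has the form (\ref{gen}) with $\theta=0$,
$\Lambda={\rm Beta}(1-\alpha,1+\alpha)$ and $\Lambda_0$ a multiple of ${\rm Beta}(1-\alpha,\alpha)$.
It is not itself covered by our hypotheses. However, if $\alpha<1/2$ and $\pi$ is non-atomic,
Theorem \ref{main}(ii) shows that $\cA_\alpha+\theta\,\partial$ has gap zero for every $\theta>0$, however small.

\section{Reconstruction of the past in the Bolthausen-Sznitman model}

Let $\Lambda(du)=du$, $\Lambda_0=0$ and $T=\log2$. We use the lookdown construction \cite{DK,BBMST},
run for all real times. It provides a Poisson process of reproduction events $(t,u)$ with intensity
$dt\,u^{-2}du$, a stationary version $(\mu_t)$ of the process, and a sequence of individuals
at time $0$ whose types, given $\mu_0$, are independent with law $\mu_0$.
The joint law of the events and of $(\mu_t)$ is invariant under time shifts.
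Going backwards, each ancestral lineage takes part in an event $(t,u)$ independently with probability $u$,
and the participants merge. Mutations occur on each lineage at rate $\theta$.

Define a L\'evy process and an Ornstein-Uhlenbeck process by
\[
\xi_s=\lim_{\epsilon\downarrow0}\Big(\sum_{(t,u):\,-s\le t<0,\ u>\epsilon}\log(1-u)+s\log\frac1\epsilon\Big),
\qquad Y_s=\int_0^se^{-(s-s')}(d\xi_{s'}+c_0\,ds').
\]
Here $c_0=1-\gamma-\theta$, and $\gamma$ is Euler's constant. Let $A_n$ be the number of distinct types
among the first $n$ individuals. Then
\[
\bar A_n:=\EE[A_n\mid\mu_0]=nx+\sum_r\big(1-(1-w_r)^n\big)
\]
is a function of the ranked masses of the atoms of $\mu_0$.

\begin{lm}\label{exp}
Almost surely, as $n=2^j\to\infty$,
\begin{equation}\label{lap}
\bar A_n=\theta\int_0^Tn^{e^{-s}}e^{Y_s}\,ds+O\big(\sqrt n\,(\log n)^2\big).
\end{equation}
\end{lm}

\begin{proof}
Fix $\eta\in(0,1/2)$ and $M>0$. It suffices to work on the event $\Omega$ on which
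$\sup_{s\le T}|Y_s|\le M$ and no reproduction event in $[-T,0]$ has $u>1-\eta$.
Constants may now depend on $\eta$ and $M$.

Let $N_s$ be the number of ancestral lineages of the first $n$ individuals at time $-s$
which have not yet met a mutation. In studying $(N,Y)$ we may delete all events with $u>1-\eta$,
since this changes nothing on $\Omega$. Put $v_s=n^{e^{-s}}e^{Y_s}$ and $Z_s=N_s/v_s$.
Then $Z_0=1$ and $d\log v=(c_0-\log v)\,ds+d\xi$.

At an event of size $u$, $v$ is multiplied by $1-u$ and $N$ decreases by $(B-1)_+$,
where $B$ is binomial with parameters $(N,u)$. So $Z$ is multiplied by $1+\zeta$, where
\[
\zeta=\frac{uN-(B-1)_+}{(1-u)N},\qquad \EE\zeta=\frac{1-(1-u)^N}{(1-u)N}.
\]
For $u\le1/N$ we have $\EE\zeta^2\le Cu^2$, because $(B-1)_+^2\le B(B-1)$.
For $1/N<u\le1-\eta$ we have $\EE\zeta^2\le Cu/N$, because the numerator of $\zeta$ differs from $uN-B$ by at most $1$.

While $N\ge1$, the drift of $(Z-1)^2$ is
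\begin{align*}
&2(Z-1)Z\Big\{\log v-c_0-\theta-\int_{1-\eta}^1\frac{du}u+\int_0^{1-\eta}(\EE\zeta-u)\frac{du}{u^2}\Big\}\\
&\qquad+Z^2\Big\{\frac\theta N+\int_0^{1-\eta}\EE\zeta^2\,\frac{du}{u^2}\Big\}.
\end{align*}
The second pair of braces is $O(N^{-1}\log2N)$. In the first pair, replacing $\EE\zeta$ by
$(1-(1-u)^N)/N$ and integrating this quantity up to $1$ causes an error of the same order. Since
\[
\int_0^1\Big(u-\frac{1-(1-u)^N}N\Big)\frac{du}{u^2}=\sum_{i=2}^N\frac1i=\log N+\gamma-1+O(1/N),
\]
the first pair of braces equals $-\log Z+O(N^{-1}\log2N)$.

Let $\tau$ be the first time at which $|Z-1|>1/2$ or $|Y|>M$. Before $\tau$ we have
$N_s\ge cn^{e^{-s}}$. Since $(Z-1)\log Z\ge0$, we conclude that for large $n$
\[
\EE[(Z_{s\wedge\tau}-1)^2]\le C\,n^{-e^{-s}}\log n\qquad(0\le s\le T).
\]
As $n^{e^{-T}}=\sqrt n$, the probability of $\Omega\cap\{\tau\le T\}$ is at most $Cn^{-1/2}\log n$.
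Also $|N_s-v_s|\le e^Mn^{e^{-s}}|Z_s-1|$ before $\tau$, and so
\[
\EE\int_0^{T\wedge\tau}|N_s-v_s|\,ds\le C\sqrt{n\log n}.
\]
By the Borel-Cantelli lemma, almost surely on $\Omega$ and along $n=2^j$,
\[
N_T=O(\sqrt n),\qquad\int_0^T|N_s-v_s|\,ds=O(\sqrt n(\log n)^2).
\]

Let $R_n$ be the number of lineages lost to mutation during $[0,T]$. Since $\pi$ is non-atomic,
$R_n\le A_n\le R_n+N_T$. The compensated variable $R_n-\theta\int_0^TN_s\,ds$ has second moment
at most $\theta Tn$. The Efron-Stein inequality, applied given $\mu_0$, yields $\EE[(A_n-\bar A_n)^2]\le n$.
One more use of the Borel-Cantelli lemma proves (\ref{lap}).
\end{proof}

\begin{thm}\label{BS}
In the stationary Bolthausen-Sznitman model, the set of all reproduction events $(t,u)$ with
$-\log2<t<0$ is almost surely a measurable function of the ranked allele frequencies at time $0$.
Moreover $\rho(t)=1$ for every $t<\log2$.
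\end{thm}

\begin{proof}
Given the ranked frequencies, let $Y$ and $Y'$ be independent, each with the conditional law of
$(Y_s)_{s\le T}$. Almost surely both satisfy (\ref{lap}), with the same left side. Subtract the two
relations and substitute $z=2^{e^{-s}}$. We obtain a bounded function $\varphi$ on $[\sqrt2,2]$,
equal to $e^{Y_s}-e^{Y'_s}$ times a positive Jacobian, such that
\[
\int_{\sqrt2}^2z^j\varphi(z)\,dz=O(j^22^{j/2}).
\]
The Cauchy transform
\[
\int\frac{\varphi(z)}{w-z}\,dz=\sum_{j\ge0}w^{-j-1}\int z^j\varphi(z)\,dz
\]
therefore extends holomorphically to $\{|w|>\sqrt2\}$. By the Stieltjes inversion formula,
$\varphi=0$ almost everywhere. Right continuity gives $Y=Y'$ on $[0,T)$.
So the conditional law of this path is a point mass. The path jumps by $\log(1-u)$ at time $s$
exactly when $(-s,u)$ is a reproduction event. This proves the first assertion.

Let $0<t<T$, and count the events with $u>1/2$ in the time interval $(-T,-t)$. This is a
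non-degenerate Poisson variable. It equals $F(\mu_0)$ for some function $F$. By stationarity it also
equals $G(\mu_{-t})$ for some function $G$, because $(-T,-t)\subset(-t-T,-t)$. Hence $S(t)F=G$ and
$\var(G)=\var(F)>0$, which means that $\rho(t)=1$.
\end{proof}

Two questions are left open. We have no result when $\liminf q^{-3/2}\psi(q)>0$ and $\Lambda$ has no
atom at $1$, beyond Lemma \ref{pos}(ii). The heuristic of the Introduction suggests that the gap
is positive for ${\rm Beta}(2-a,a)$ with $a>3/2$, but we have not proved this.
We also do not know whether $\log2$ is the exact threshold in Theorem \ref{BS}.
It is the age at which the $n^{e^{-s}}$ ancestors of a sample of size $n$
become as few as the sampling error $\sqrt n$.

\end{document}
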